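# Exponentially many H-P chains with unique optimal foldings, in two and three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aichholzer, Bremner, Demaine, Meijer, Sacristán and Soss constructed an open H-P chain with a unique optimal folding on the square lattice for every length divisible by four. We show that such chains exist for every length except 3 and 5, and that their number grows exponentially with the length. We also construct exponentially many such chains of every sufficiently large length on the cubic lattice. Both exponential bounds extend to closed chains of even length.

## 1. Introduction

An *H-P chain* is a path (an *open* chain) or a cycle (a *closed* chain) of monomers labelled H or P. Its edges are called *bonds*. A *folding* places the monomers on distinct sites of $\mathbb Z^d$ so that bonded monomers are adjacent. A *contact* is a pair of adjacent H's that are not bonded. A folding is *optimal* if it maximizes the number of contacts.

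A chain is *stable* if its optimal folding is unique up to lattice isometries. Monomers are distinguishable here, so we do not identify a folding with its reversal. Let $u_d(n)$ count the words of length $n$ that are stable open chains in $\mathbb Z^d$. Let $c_d(n)$ count the stable closed chains, up to rotation and reversal of the cyclic word. A closed chain can be folded only if its length is even.

### Previous results

Hayes [4] raised the question of whether stable chains exist for all lengths. On the square lattice, Aichholzer et al. [1] gave one uniquely folding closed chain for each even length and one uniquely folding open chain for each length divisible by four. They asked for asymptotic bounds on the fraction of such chains and for results on other lattices.

Gupta, Maňuch and Stacho [3] proved stability for two further families, $L_0$ and $L_1$, which fold into tubes with no bend and with one bend. These give polynomially many chains of certain even lengths. They conjectured stability for a much larger class. Related results concern a three-letter model [7], the triangular lattice [9], and globular examples [2].

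Exhaustive enumeration shows that about 2% of short words are stable in $\mathbb Z^2$. It has reached length 25 in [6] and length 30 in [5]. For $\mathbb Z^3$, see the enumeration up to length 19 in [10].

To my knowledge, no earlier result for the two-letter model covers all lengths in $\mathbb Z^2$, gives a superpolynomial lower bound for $u_2$ or $c_2$, or gives an infinite stable family in $\mathbb Z^3$.

### New results

**Theorem 1.** $u_2(n)>0$ if and only if $n\notin\{3,5\}$.

**Theorem 2.** Let $\rho=1.080\ldots$ be the positive root of $\rho^{10}=\rho^2+1$. Then $u_2(n)=\Omega(\rho^n)$. For even $n$, also $c_2(n)=\Omega(\rho^n)$.

**Theorem 3.** For every $n\ge1194$ we have $u_3(n)\ge 2^{n/22-33}$. If $n$ is also even, then $c_3(n)\ge 2^{n/22-34}$.

All the constructions are explicit. The only computational input is the published table in [6], which we use for $n\le23$ in Theorem 1. We do not decide whether a positive fraction of all words is stable.

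The counting of missing contacts comes from [1]. Foldings without missing contacts were used for design in [3], and the tubes in Section 4 generalize the shape of $L_0$. Determining the hydrophobic core before the chain is a familiar strategy; see [11, 8]. Our main tools are a turning-number inequality (Section 4) and a rigidity lemma for three-dimensional cores (Section 5).

## 2. Preliminaries

All the open chains we construct begin and end with P, so every H has two bonds. An *$a$-run* is a maximal string of $a$ consecutive H's. Write
$$\langle a_1,\dots,a_s\rangle=H^{a_1}\,PP\,H^{a_2}\,PP\cdots PP\,H^{a_s}.$$
Inside such a list, $2^{[j]}$ denotes $j$ consecutive entries equal to 2.

The *core* $K$ of a folding is the set of sites occupied by H's. Its elements are *cells*. A *slot* of a cell $v$ is a unit lattice vector $\nu$ with $v+\nu\notin K$. The slot is *wasted* unless $v+\nu$ holds a P bonded to $v$. The *waste* of the folding is its number of wasted slots. Counting the non-bond directions at each H gives
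$$2\,(\text{number of contacts})+\text{waste}=(2d-2)\,|K|.$$
So the optimal foldings are those of least waste. A folding with waste zero is *perfect*.

**Lemma 4.** Let $F$ be the optimal folding of a stable open chain.

(a) If an end monomer has exactly one unoccupied neighbouring site in $F$, then attaching a P to that end gives a stable chain.

(b) If the two ends are P's and are adjacent in $F$, then bonding them gives a stable closed chain.

*Proof.* Every folding of the new chain restricts to a folding of the old chain with the same contacts, and $F$ extends in exactly one way. ∎

A *box* is a product of integer intervals.

**Lemma 5.** Let $K\subset\mathbb Z^d$ be finite and connected. Suppose that whenever $K$ contains three vertices of a unit square, it contains the fourth. Then $K$ is a box.

*Proof.* Two consecutive perpendicular steps of a walk in $K$ can be interchanged without leaving $K$. Take a shortest walk in $K$ from $u$ to $v$. If it had two opposite steps, a closest such pair would have only perpendicular steps between them, and could be brought together and cancelled. So the walk is monotone in each coordinate, and all rearrangements of its steps stay in $K$. Hence $K$ contains the box spanned by any two of its points, and is therefore a box. ∎

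**Lemma 6.** Suppose the core is a box, and a subword HPPH has its H's at $u$ and $v$. Then $u$ and $v$ are adjacent, and the P's are at $u+\nu$ and $v+\nu$ for a common slot $\nu$.

*Proof.* Each of the two P's has exactly one coordinate outside the range of the box. If they lay outside different faces, their distance would be at least two. ∎

In this situation we say that the PP *uses* the face with outward normal $\nu$.

## 3. Every length on the square lattice

For $j\ge1$ and $f\in\{2,4\}$, consider the words
$$
\begin{aligned}
&P\,\langle 2^{[j]},1,1,2^{[j]}\rangle\,P^f\,\langle2,1,1\rangle\,P &&(k=2j+3),\\
&P\,\langle 2^{[j]},1,1,2^{[j]}\rangle\,P^f\,\langle2,1,1,2\rangle\,P &&(k=2j+4).
\end{aligned}
$$
Each has $2k$ H's and length $4k+2+f$. These lengths include every even $n\ge24$. We show that each word has exactly one perfect folding up to isometry, and is therefore stable.

**The core.** Consider a perfect folding. The word does not contain HPH, so a site outside the core is adjacent to at most one cell. By Lemma 5, each component of the core is a rectangle. No cell has more than two slots, so both sides of each rectangle are at least 2.

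Each corner of a rectangle is a 1-run. There are exactly four 1-runs, so there is only one rectangle. It has no interior cell, since HHH does not occur. We may thus take
$$K=\{0,\dots,k-1\}\times\{0,1\},$$
and the 1-runs are exactly its corners.

**Successive H's are adjacent.** For H's separated by PP, this is Lemma 6. Now suppose $f=4$. Every site at $\ell_1$-distance 1 from $K$ holds a P bonded to an H. Hence the middle two P's of $P^4$ are adjacent sites at distance 2 from $K$. A site diagonally off a corner has no neighbour at distance 2. So both middle P's lie directly out from the same side of $K$, and $P^4$ joins adjacent cells on that side by a loop of height two.

**The path.** The H's therefore trace a Hamiltonian path in $K$. The first two 1-runs are adjacent corners, which we may take to be $(0,1)$ and then $(0,0)$. Work outward from them in both directions along the path. Each cell reached has only one unvisited neighbour, so the path begins
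$$(2j,1),\dots,(0,1),(0,0),\dots,(2j,0),(2j+1,0).$$
The positions of the last two 1-runs in the word force it to end with
$$
\begin{aligned}
&(2j+1,1),(2j+2,1),(2j+2,0) &&(k=2j+3),\\
&(2j+2,0),(2j+3,0),(2j+3,1),(2j+2,1),(2j+1,1) &&(k=2j+4).
\end{aligned}
$$
Each internal P-run now has a unique side on which to lie, and each end P has a unique available slot. These positions use every slot exactly once. So a perfect folding exists and is unique.

**Proof of Theorem 1.** The first P is at $(2j,2)$, and its only unoccupied neighbour is $(2j,3)$. Lemma 4(a) therefore supplies every odd $n\ge25$.

Lengths 1 and 2 are trivial. At length 3, the straight and bent foldings are both optimal. Finally, Irbäck and Troein [6, Table 2] found that $u_2(5)=0$, and that $u_2(n)>0$ for $n=4$ and $6\le n\le 23$. ∎

## 4. Exponentially many chains on the square lattice

### 4.1 The construction

Call HPPH a *block*. For $k\ge3$ and $s\in\{0,1\}^{k-1}$, let
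$$T=(HPPH)\,P^{s_1}\,(HPPH)\,P^{s_2}\cdots P^{s_{k-1}}\,(HPPH).$$
Take an *upper* and a *lower* copy of $T$. Join their first H's through PP, and join their last H's through PP. Choose $t$ with $2\le t\le k-1$, and delete the middle bond of upper block $t$. The result is an open chain $w_{s,t}$.

To define its *standard folding*, put $x_1=0$ and $x_{i+1}=x_i+2+s_i$. Upper block $i$ occupies
$$(x_i,1),\ (x_i,2),\ (x_i+1,2),\ (x_i+1,1).$$
If $s_i=1$, it is followed by a P at $(x_i+2,1)$. The lower copy is the mirror image of the upper copy in the line $y=\tfrac12$. The two joining PP's lie in rows 0 and 1 of columns $-1$ and $x_k+2$. For $s=(0,1)$ and $t=2$ the folding is:

```
    P-P P P   P-P
    | | | |   | |
  P-H H-H H-P-H H-P
  |               |
  P-H H-H H-P-H H-P
    | | | |   | |
    P-P P-P   P-P
```

**Proposition 7.** Every chain $w_{s,t}$ is stable.

The standard folding is perfect, so every optimal folding is perfect. Fix a perfect folding. Call a P *private* if it is bonded to exactly one H. We use three facts.

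* Every non-H site adjacent to an H holds a P bonded to that H. In particular, a private P is adjacent to exactly one H.
* Every H is bonded to a private P in its own block.
* Exactly four H's are bonded to two private P's, namely the first and last H's of the two copies of $T$. Call these *special*.

### 4.2 The outer boundary

Let $G$ be the connected plane graph formed by the bonds and contacts. Follow the boundary walk of its outer face, keeping that face on the left. Each directed edge is used at most once.

Count a right turn as $+1$, a left turn as $-1$, and a reversal at an end of the chain as $+2$. The total is $4$, by the turning-number theorem applied to the outer boundary of a thin neighbourhood of $G$. Every H has degree four in $G$, so **the walk turns left at every H it visits**.

Cut the walk at its visits to H's, and call the pieces *links*. The *weight* of a link is the total turning at its P's, minus 1. The weights thus sum to 4. There are three kinds of link.

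* A *direct* link is a single H–H edge. Its weight is $-1$.
* A *short* link passes through one non-private P. Its weight is at most 0, with equality exactly when it turns right.
* A *long* link passes through two private P's, or goes to an end of the chain and back. Its weight is at most 1. If equality holds, we call it a *cap*. A cap makes two right turns or one reversal.

**Lemma 8.** If a long link is immediately followed by a short link of weight 0, then the next link is direct.

*Proof.* Rotate and translate so that the first two links meet at $(0,0)$, with the walk arriving from $(0,1)$. The short link passes through $(1,0)$ and ends at an H at $(1,-1)$. Both bonds of $(0,0)$ are accounted for, so $(-1,0)$ and $(0,-1)$ hold H's.

The H at $(0,-1)$ has a private P as a neighbour. This P cannot be at $(-1,-1)$, which is adjacent to two H's. So it is at $(0,-2)$. Consequently $(1,-2)$ does not hold an H, and so it holds a P bonded to $(1,-1)$.

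Both bonds of $(1,-1)$ are now accounted for, so $(2,-1)$ holds an H. The walk turns left at $(1,-1)$ and goes directly to it. ∎

Let $L$ be the number of long links on the walk. Since the total weight is positive, $L\ge1$. Between cyclically successive long links lie $L$ *gaps*, each a possibly empty sequence of direct and short links. By Lemma 8, every nonempty gap has weight at most $-1$.

An empty gap occurs only at a special H. It occurs there at most once, because only one order of the two bonds can form a left turn. If $e$ is the number of empty gaps, then
$$4\le L-(L-e)=e\le4.$$
Equality holds throughout, which gives:

1. Every long link on the walk is a cap.
2. At each special H, two caps meet.
3. Every nonempty gap has weight exactly $-1$.

### 4.3 Proof of Proposition 7

Consider the PP joining the first H's of the two copies. By (2), the walk traverses it as a cap, which is possible in only one direction. After reflecting the folding if necessary, this direction is from the lower copy to the upper copy.

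By (2) again, lower block 1, this link and upper block 1 are three successive caps. This fixes all their turns. After a rotation and a translation, they are in standard position.

Suppose that $i<t$, that both copies are in standard position through block $i$, and that both blocks numbered $i$ are caps on the walk. Put $x=x_i+1$. The last H's of these blocks are at $(x,1)$ and $(x,0)$. Each has only one remaining neighbouring site, so the next monomers are at $(x+1,1)$ and $(x+1,0)$.

If $s_i=1$, these two monomers are P's. The next upper H cannot be at $(x+1,0)$, which is occupied. It cannot be at $(x+1,2)$, which is adjacent to the private P at $(x,2)$. So it is at $(x+2,1)$.

For either value of $s_i$, the first H of upper block $i+1$ is thus at $(x_{i+1},1)$. The walk reaches it from the preceding cap by a link of weight $-1$, and then turns north. By (3), the next link is not direct. It therefore starts along the remaining bond of this H, which leads to a private P. So it is a long link, and by (1) it is a cap.

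This puts upper block $i+1$ in standard position, or its first two monomers if $i+1=t$. The same argument, with the walk read backwards, shows that lower block $i+1$ is a cap in standard position.

By induction, everything to the left of the cut, together with all of lower block $t$, agrees with the standard folding up to an isometry. Starting from the other end gives the same conclusion for everything to the right of the cut, again together with lower block $t$. The two isometries agree on this block, which is a unit square, so they are equal. ∎

### 4.4 Proof of Theorem 2

If $s$ has $a$ zeros and $b$ ones, then $w_{s,t}$ has length $12+8a+10b$. Fix $t=2$ and $s_1=0$. Different choices of $s$ give different words when read from the right half of the cut block.

The number of these words with even length $n>20$ is $g(n-20)$, where $g(m)$ counts the compositions of $m$ into parts 8 and 10. Since $g(m)=g(m-8)+g(m-10)$ and $\gcd(8,10)=2$, we have $g(m)=\Theta(\rho^m)$ for large even $m$.

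Because $s_1=0$, the end monomer at $(2,2)$ has just one unoccupied neighbour, namely $(2,3)$. Lemma 4(a) gives equally many stable words of length $n+1$.

The two ends are adjacent, so Lemma 4(b) gives stable closed chains of length $n$. The special H's mark the ends of the two copies of $T$, so each closed chain determines $s$ up to reversal. ∎

## 5. A rigidity lemma in three dimensions

In a box with all sides at least 2, call a cell an *interior*, *face*, *edge* or *corner* cell according as it has 0, 1, 2 or 3 slots.

**Lemma 9.** Consider a chain with P ends, at least five H's, and no subword HPH. Every folding in $\mathbb Z^3$ has waste at least 8. If equality holds, then the core is a box with all sides at least 2, each corner has exactly one wasted slot, and no other slot is wasted.

*Proof.* For a finite set $K$ and $v\in K$, let $\delta(v)$ be the number of neighbours of $v$ in $K$. Put
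$$\Delta(K)=\sum_{v\in K}\max(4-\delta(v),0).$$
A cell has $6-\delta(v)$ slots and only two bonds. So the waste of a folding with core $K$ is at least $\Delta(K)$.

For $\sigma\in\{\pm1\}^3$, call $v\in K$ a *$\sigma$-extreme* if $v+\sigma_ie_i\notin K$ for $i=1,2,3$. Every nonempty finite set has a $\sigma$-extreme, since we can maximize $\sigma\cdot v$. If $v$ has $m_i$ slots along axis $i$, then it is a $\sigma$-extreme for exactly $\kappa(v)=m_1m_2m_3$ choices of $\sigma$.

If $\delta(v)\ge2$ and $\kappa(v)>0$, then $(m_1,m_2,m_3)$ is $(1,1,1)$ or a permutation of $(2,1,1)$. In both cases $\kappa(v)=4-\delta(v)$. Thus every nonempty $K$ of minimum degree at least 2 satisfies
$$\Delta(K)\ge\sum_v\kappa(v)\ge8.$$

Deleting a cell of degree at most 1 lowers $\Delta$ by at least 2. Starting with the core, repeat such deletions for as long as possible. If nothing remains, the original $\Delta$ was at least $2|K|\ge10$. Otherwise it was at least 8, with strict inequality if any deletion occurred. This proves the lower bound.

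Now suppose the waste is 8. Then $K$ has minimum degree at least 2, each cell $v$ has exactly $\kappa(v)$ wasted slots, and each $\sigma$ has exactly one $\sigma$-extreme.

From any cell, taking steps $\sigma_ie_i$ inside $K$ for as long as possible leads to this extreme. Hence $K$ is connected, and its $\sigma$-extreme is the corresponding vertex of its bounding box.

If $\kappa(v)>0$, then every slot of $v$ has the form $\sigma_ie_i$ for some $\sigma$ for which $v$ is extreme. So all wasted slots point out of the bounding box. A non-H site inside the bounding box is therefore bonded to each of its H neighbours. Since HPH does not occur, it has at most one such neighbour. By Lemma 5, $K$ is a box.

If one side had length 1, then minimum degree at least 2 and $|K|\ge5$ would give a cell with $\delta=3$ and $\kappa=0$. That cell would have a wasted slot, a contradiction. Finally, $\kappa$ equals 1 at the corners and 0 elsewhere. ∎

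## 6. Exponentially many chains on the cubic lattice

### 6.1 The words

Fix integers $r>q\ge5$. Choose partitions
$$A\sqcup D=\{2,\dots,q-1\},\qquad B\sqcup C=\{1,\dots,r\}$$
such that
$$4\in A,\qquad 3,r\in B,\qquad 1,2,4\in C,\qquad 2,3\in D.$$
There are $2^{r+q-10}$ choices.

For $J\subseteq\{1,\dots,r\}$, form a list $X_J$ as follows. Start with $2r+4$ ones, numbered $0,\dots,2r+3$. For each $i\in J$, insert a 2 between the ones numbered $2i$ and $2i+1$. We call the corresponding 2-runs *detours*. Define
$$
w=PHH\,P^{2q}\,\big\langle\,2,\ X_A,\ 2^{[r]},\ X_B,\ 2r+2,\ X_C,\ 2^{[r]},\ X_D,\ 2^{[r-q]}\,\big\rangle\,P .
$$
This word has $8r+16$ 1-runs, $4r$ 2-runs, and one *long run* of $2r+2$ H's. Its length is $42r+2q+50$.

**Proposition 10.** The chain $w$ is stable in $\mathbb Z^3$.

The proof occupies Sections 6.2–6.5.

### 6.2 The standard folding

Put $h=2r+1$ and $K=\{-1,0,1\}^2\times\{0,\dots,h\}$. Name the nine vertical columns by compass directions: $O=(0,0)$, $E=(1,0)$, $N=(0,1)$, $NE=(1,1)$, and so on. Write $Y_z$ for the cell of column $Y$ at height $z$.

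We call $NE,NW,SW,SE$ the *posts* and $N,E,S,W$ the *side columns*. The eight cells of the side columns at heights $0$ and $h$ are the *midpoints*. They are edge cells of $K$.

Place the H's in the following order.

| Part of $w$ | Cells, omitting detours |
|---|---|
| first 2-run | $E_{2q},E_{2q-1}$ |
| second 2-run | $E_2,E_1$ |
| $X_A$ | $E_0,\ NE_0,\dots,NE_h,\ N_h$ |
| $2^{[r]}$ | $N_{2r},\dots,N_1$ |
| $X_B$ | $N_0,\ NW_0,\dots,NW_h,\ W_h$ |
| long run | $O_h,\dots,O_0$ |
| $X_C$ | $W_0,\ SW_0,\dots,SW_h,\ S_h$ |
| $2^{[r]}$ | $S_{2r},\dots,S_1$ |
| $X_D$ | $S_0,\ SE_0,\dots,SE_h,\ E_h$ |
| $2^{[r-q]}$ | $E_{2r},\dots,E_{2q+1}$ |

Detour $i$ occupies $E_{2i-1},E_{2i}$ if it belongs to $X_A$ or $X_D$. It occupies $W_{2i-1},W_{2i}$ if it belongs to $X_B$ or $X_C$. Every cell of $K$ is used once.

Next assign a face to each PP, in the sense of Lemma 6.

* A PP attached to a face cell uses that cell's face.
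* A PP joining heights $2i$ and $2i+1$ of a post uses the north or south face.
* A PP joining heights $2i-1$ and $2i$ of a post uses the east or west face.
* The PP's joining $W_0$ to $SW_0$ and $NW_h$ to $W_h$ use the west face.
* The other PP's joining a midpoint to a corner use the bottom or top face.

The two PP's at each 1-run use different faces, so no two P's collide. Put the end P's at $(2,0,2q)$ and $(2,0,2q+1)$. Put $P^{2q}$ along
$$(2,0,2q-1),\ (3,0,2q-1),\ (3,0,2q-2),\dots,(3,0,2),\ (2,0,2).$$
This folding wastes one slot at each corner and no others. By Lemma 9 it is optimal.

### 6.3 The structure of an arbitrary optimal folding

Fix any optimal folding. Its waste is 8, so Lemma 9 shows that its core is a box, with sides $\alpha+2,\beta+2,\gamma+2$, say. The numbers of H's bonded to zero, one and two P's are respectively
$$\alpha\beta\gamma,\qquad 2(\alpha\beta+\beta\gamma+\gamma\alpha),\qquad 4(\alpha+\beta+\gamma)+8.$$
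These numbers depend only on $w$, and they determine the multiset $\{\alpha,\beta,\gamma\}$. So we may assume that the core is $K$. The 1-runs occupy exactly the posts and the midpoints.

The $2r$ inner H's of the long run fill $O_1,\dots,O_{2r}$. The face cell $O_0$ is bonded to an H, and its neighbours in $K$ other than $O_1$ are 1-runs. So it is bonded to $O_1$, and likewise $O_h$ is bonded to $O_{2r}$. After a reflection, the long run is $O_h,\dots,O_0$, in that order.

The 2-runs fill the remaining face cells. They must pair heights $2i-1$ and $2i$ in each side column.

The parity of the coordinate sum alternates along the chain, and the long run is in standard position. So every monomer has the same parity as in the standard folding. It follows that **detours go upward and all other 2-runs go downward**.

List the H's in chain order, and call consecutive H's *path neighbours*. By Lemma 6, path neighbours are adjacent cells, except across $P^{2q}$. In particular:

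> Every post cell and every midpoint has two path neighbours, both adjacent to it.

Each list $2^{[r]}$ stays in one side column and fills its heights $2r,\dots,1$. Call these two side columns *solid* and the other two *free*. All detours lie in free columns. A cell of a solid column at a height in $[2,2r-1]$ has both its path neighbours in that column.

The solid columns are opposite each other. Otherwise, the cells at heights $2,\dots,2r-1$ of the post between them would have only vertical path neighbours. This would give $2r$ consecutive 1-runs. But each of $A,B,C,D$ meets $[2,r-1]$, so $w$ has at most $2r-1$ consecutive 1-runs.

After a rotation, the first solid column is $N$ and the second is $S$. We remain free to exchange east and west.

**Climbing rule.** Suppose the ones numbered $j-1$ and $j$ of some $X_J$ lie at heights $z-1$ and $z$ of a post, where $1\le z\le2r$ and $j<2r+3$. If a detour follows number $j$, assume also that $z\le2r-2$. Then number $j+1$ lies at height $z+1$ of the same post. The detour, if present, occupies heights $z,z+1$ of the adjacent free column.

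*Proof.* Without a detour, the cell above is the only available position for a 1-run.

With a detour, $j$ is even, so numbers $j-1$ and $j$ are path neighbours. The detour goes upward, and so occupies the stated cells. Now consider the post cell at height $z+1$. The cell below it already has two other path neighbours, and so does its neighbour in the solid column. It must therefore be a path neighbour of the detour's last cell. ∎

The rule also holds upside down, with $X_J$ read backwards.

### 6.4 The positions of the H's are forced

Let $a_j,b_j,c_j,d_j$ be the cells of the ones numbered $j$ in $X_A,X_B,X_C,X_D$ respectively.

**Step 1: $X_C$.** The cell $c_0$ follows $O_0$, so it is a bottom midpoint. Then $c_1$ is a bottom corner, and $c_2$ is either a midpoint or the cell above $c_1$.

Suppose $c_2$ is a midpoint. Since $1\in C$, a detour follows it. By symmetry we may assume that $c_2=W_0$, followed by $W_1,W_2$. Write $c_1=Y_0$, where $\{Y,Y'\}=\{NW,SW\}$.

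Both $Y_0$ and $W_1$ already have two path neighbours. So the path neighbours of $Y_1$ are $Y_2$ and the height-1 cell of the adjacent solid column. Hence $X_B$ or $X_D$ begins $Y_1,Y_2$. By the climbing rule, its one numbered 6 is at $Y_7$. Since $3\in B\cap D$, it then takes the detour $W_7,W_8$.

On the other hand, $c_3$ follows $W_2$ and cannot be $Y_2$, so $c_3=Y'_2$. Since $2\in C$, a detour follows $c_4$. This excludes $c_4=Y'_1$, because $W_1$ is taken. Thus $c_4=Y'_3$, and the climbing rule gives $c_8=Y'_7$. Since $4\in C$, the list $X_C$ also takes the detour $W_7,W_8$. This is a contradiction.

So $c_2$ is above $c_1$. Since $r\notin C$, the climbing rule carries $X_C$ to the top of this post. Then $c_{2r+3}$ is a top midpoint followed by $S_{2r}$, so it is $S_h$. After exchanging east and west if necessary, the post is $SW$.

Now $c_0\in\{W_0,S_0\}$. Suppose $c_0=S_0$. The two PP's at a 1-run use different faces. So the successive PP's along $O_0,S_0,SW_0,SW_1$ use the bottom, south and west faces. The next PP, from $SW_1$ to $W_1$, also uses the west face, which is impossible. Hence $c_0=W_0$, and $X_C$ is in standard position.

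**Step 2: $X_D$.** The cells $O_0$ and $SW_0$ already have two path neighbours each. So the path neighbours of $S_0$ are $S_1$ and $SE_0$. Thus $d_0=S_0$, $d_1=SE_0$ and $d_2\in\{E_0,SE_1\}$.

Suppose $d_2=E_0$. Since $1\notin D$, we get $d_3=NE_0$ and $d_4\in\{N_0,NE_1\}$. Since $2\in D$, a detour follows $d_4$. Therefore $d_4=NE_1$, followed by $E_1,E_2$. But now each of $SE_0$, $S_1$ and $E_1$ has two path neighbours other than $SE_1$. This leaves at most one for $SE_1$, a contradiction.

So $d_2=SE_1$. Since $r\notin D$, the climbing rule carries $X_D$ to $SE_h$. It ends at $E_h$, because $S_h$ is taken. The final 2-runs then occupy $E_{2r},\dots,E_{2q+1}$.

**Step 3: $X_B$.** The cell $E_h$ already has two path neighbours, so those of $NE_h$ are $N_h$ and $NE_{2r}$. The cell $b_{2r+3}$ precedes $O_h$, so it is $N_h$ or $W_h$.

If it is $N_h$, then $b_{2r+2}=NE_h$ and $b_{2r+1}=NE_{2r}$. Since $r\in B$, a detour precedes $b_{2r+1}$. That detour would need $E_{2r}$, which is taken.

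So $b_{2r+3}=W_h$ and $b_{2r+2}=NW_h$. The cell $b_{2r+1}$ follows a detour, so it is $NW_{2r}$ rather than $N_h$. Since $1\notin B$, the upside-down climbing rule carries $X_B$ back to $b_1=NW_0$. Then $b_0=N_0$.

**Step 4: $X_A$.** The only remaining path neighbours for $N_h$ are $N_{2r}$ and $NE_h$. Hence $a_{2r+3}=N_h$, $a_{2r+2}=NE_h$ and $a_{2r+1}=NE_{2r}$. Since $1\notin A$, the upside-down rule gives $a_1=NE_0$. Then $a_0=E_0$, preceded by $E_2,E_1$.

Only $E_{2q}$ and $E_{2q-1}$ remain for the first 2-run, which goes downward. So every H is in standard position.

### 6.5 The positions of the P's are forced

A PP attached to a face cell has only one possible face. A non-corner 1-run has exactly two slots, so the face used by one of its PP's determines the face used by the other.

Every midpoint is joined by a PP to a face cell. So is at least one end of every maximal vertical stretch of the path along a post, because $A,B,C,D$ are nonempty. Propagating from these cells determines the face of every PP. The two end P's are attached to face cells, so they too are determined.

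It remains to place $P^{2q}$. Its first and last monomers are at $(2,0,2q-1)$ and $(2,0,2)$. For $1\le z\le2r$, every neighbour of $(2,0,z)$ other than $(3,0,z)$ holds either an H or a P bonded to an H, because only corners have wasted slots.

The second and penultimate monomers of $P^{2q}$ are not bonded to H's. They are therefore at $(3,0,2q-1)$ and $(3,0,2)$. These sites are at distance $2q-3$ and are joined by $2q-3$ bonds, so the chain between them is straight. This proves Proposition 10. ∎

### 6.6 Proof of Theorem 3

Take $r\ge27$ and $q=r-t$ with $1\le t\le22$. The length of $w$ is then
$$n=44r+50-2t,$$
and every even $n\ge1194$ has this form. For fixed $r$ and $q$, different partitions give different words. The base-2 logarithm of their number is
$$r+q-10=\frac{n-50}{22}-\frac{10t}{11}-10\ \ge\ \frac{n-50}{22}-30\ \ge\ \frac{n+1}{22}-33.$$

In the standard folding, the end P at $(2,0,2q)$ has exactly one unoccupied neighbour, namely $(3,0,2q)$. Lemma 4(a) gives equally many stable words of length $n+1$. This proves the bound on $u_3$.

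The two end P's are adjacent, so Lemma 4(b) gives stable closed chains of length $n$. In each of them, the unique longest P-run determines the starting point once a direction of reading is chosen. So at most two of our words give the same closed chain. This proves the bound on $c_3$. ∎
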